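# The exact complexity of recovering a structure from its tree of tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonzalez, Harrison-Trainor and Knight proved that a $\Delta^0_\beta$ operator recovers every structure of Scott rank at most $\beta$ from its tree of tuples. They showed that this is optimal for finite $\beta$, and expected it to be optimal in general. We show that for every infinite $\beta$, a $\Delta^0_\beta$ operator recovers all structures of Scott rank at most $\beta\cdot\omega+1$, and that this fails at rank $\beta\cdot\omega+2$. For example, $\omega$ jumps suffice exactly up to Scott rank $\omega^2+1$. This answers their question and determines the optimal complexity at every countable rank.

## 1. Introduction

The structures to be recovered are countably infinite, in a finite relational language. The *tree of tuples* $T_{\mathcal A}$ of $\mathcal A$ consists of the sequences $((a_0,e_0),\dots,(a_{n-1},e_{n-1}))$, where the $a_i$ are distinct elements of $\mathcal A$ and $e_i\in\omega$. It carries the predecessor function. Each node is labelled by the atomic type of the tuple $(a_0,\dots,a_{n-1})$, which the node *represents*.

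The construction goes back to Friedman and Stanley [FS], and $T_{\mathcal A}$ determines $\mathcal A$ up to isomorphism. An operator *recovers* $\mathcal A$ if it takes every copy of $T_{\mathcal A}$ to a copy of $\mathcal A$.

### Previous results

Harrison-Trainor and Montalbán ([HTM] and its erratum) showed that for every computable $\beta$, some structure has a computable tree of tuples but no $\Delta^0_\beta$ copy. Gonzalez and Knight [GK] studied the trees of structures of bounded Scott rank. The best previous bounds on recovery are the following two theorems of Gonzalez, Harrison-Trainor and Knight. Their ELL-rank, recalled in Section 2, is at most the Scott rank.

**Theorem A** ([GHK, Theorem 1.1]). *For each computable $\alpha\ge1$, an effective $\Delta^0_\alpha$ operator recovers all structures of ELL-rank at most $\alpha$.*

**Theorem B** ([GHK, Theorem 4.1]). *For each $X\subseteq\omega$ and $n\in\omega$, there is a structure of Scott rank at most $n+2$ that has no $X^{(n)}$-computable copy, although its tree of tuples has an $X$-computable copy.*

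The case $n=0$ of Theorem B is the example of [HTM]. The other cases use unfriendly jump inversion [HT].

The authors of [GHK] state their belief that Theorem A is always optimal. Their Question 4.5 asks whether, for $\alpha\ge\omega+1$, a $\mathbf\Delta^0_\beta$ operator with $\beta<\alpha$ can recover all structures of Scott rank at most $\alpha$.

### New results

**Theorem 1.1.** *Let $\beta$ be an infinite computable ordinal.*

*(a) For each finite relational language, an effective $\Delta^0_\beta$ operator recovers all structures of ELL-rank at most $\beta\cdot\omega+1$. In particular, it recovers all structures of Scott rank at most $\beta\cdot\omega+1$.*

*(b) There is a structure $\mathcal A$ of Scott rank $\beta\cdot\omega+2$ such that $T_{\mathcal A}$ has a computable copy but $\mathcal A$ has no $\Delta^0_\beta$ copy.*

*Both parts relativize to any oracle.*

Put $\rho(n)=n$ for finite $n\geq 1$. For infinite $\alpha$, put
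$$\rho(\alpha)=\min\{\beta\ge\omega:\ \alpha\le\beta\cdot\omega+1\}.$$

**Corollary 1.2.** *Let $\alpha,\beta\ge1$ be countable ordinals. The following are equivalent.*

1. *For every finite relational language, some $\mathbf\Delta^0_\beta$ operator recovers all structures of Scott rank at most $\alpha$.*
2. *The same holds with ELL-rank in place of Scott rank.*
3. $\beta\ge\rho(\alpha)$.

At infinite ranks the values are as follows.

| Rank bound $\alpha$ | Optimal level $\rho(\alpha)$ |
|---|---|
| $\omega\le\alpha\le\omega^2+1$ | $\omega$ |
| $\omega^\delta+2\le\alpha\le\omega^{\delta+1}+1$, with $\delta\ge2$ | $\omega^\delta$ |
| $\omega^\delta$ or $\omega^\delta+1$, with $\delta$ a limit | $\omega^\delta$ |

Thus Theorem A is strictly improved at every infinite $\alpha$ other than $\omega$ and the ordinals $\omega^\delta$ with $\delta$ a limit. At those ordinals it is optimal.

### Method and credits

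The main ingredient is a transfinite descent theorem, Theorem 3.4. Roughly, it says that a construction can be carried out computably in $Y$ if, for each $\xi$, the jump $Y^{(\xi)}$ decides the back-and-forth relations of levels $\xi$ and $\xi+1$. These relations cost about $2\cdot\xi$ jumps of the tree $T$. For $Y=T^{(\beta)}$ there are $\beta+\xi$ jumps available, which is enough for all $\xi<\beta\cdot\omega$.

The use of symmetric back-and-forth relations, and the idea of modifying a request as it passes down one level, come from the finite worker construction of [GHK]. Our strategies resemble those of Montalbán's game metatheorem [M2]. Our limit step is in the tradition of Harrington's workers, Ash's metatheorem (see [AK00]) and Martin's inverse limits of coverings [Ma]. The proof of (a) uses none of these results as a black box.

Part (b) uses the standard method of jump inversion [G+], applied to trees of tuples as in [HTM, GHK]. Its point is the exact rank. Ordinal absorption plays a related role in the oracle bounds for Scott sentences in [AGZ].

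## 2. Preliminaries

### Jumps and operators

Ordinals in effective arguments are given by notations below a fixed, sufficiently large notation. We put $Z^{(\xi+1)}=(Z^{(\xi)})'$, and $Z^{(\lambda)}=\bigoplus_{\xi<\lambda}Z^{(\xi)}$ for limit $\lambda$. We use the standard uniform equivalence
$$(Z^{(\beta)})^{(\xi)}\equiv_T Z^{(\beta+\xi)}.$$

Following [AK00], an effective $\Delta^0_\beta$ operator is a Turing functional applied to $T^{(\beta-1)}$ if $\beta$ is finite, and to $T^{(\beta)}$ if $\beta$ is infinite. A $\mathbf\Delta^0_\beta$ operator is one that is effective relative to some oracle $X$, so that $T\oplus X$ replaces $T$. Operators need only be defined on the trees under consideration, but see Remark 4.2.

### Ranks

For tuples of equal length in $\mathcal A$, write $\bar a\equiv_0\bar b$ if they have the same atomic type, including equalities. For $\xi>0$, write $\bar a\equiv_\xi\bar b$ if, for every $\gamma<\xi$,

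- for every $\bar c$ there is $\bar d$ with $\bar a\bar c\equiv_\gamma\bar b\bar d$, and
- for every $\bar d$ there is $\bar c$ with $\bar a\bar c\equiv_\gamma\bar b\bar d$.

These are equivalence relations. They decrease as $\xi$ increases, and at a limit they are the intersection of the earlier ones. They are preserved when coordinates are deleted, repeated or permuted in the same way on both sides. If $\bar a\equiv_\xi\bar b$, then the two tuples satisfy the same infinitary $\Pi_\xi$ formulas.

The structure $\mathcal A$ has *Scott rank at most $\alpha$* if the automorphism orbit of every tuple is $\Sigma_\alpha$-definable [M1]. It has *ELL-rank at most $\alpha$* [GHK] if for every $\bar a$ there are $\gamma<\alpha$ and $\bar e$ such that
$$\bar a\bar e\equiv_\gamma\bar a'\bar e'\ \Longrightarrow\ \bar a\text{ and }\bar a'\text{ are automorphic}.$$
The first condition implies the second: take for $\bar e$ the witnesses to a $\Sigma_\alpha$ definition of the orbit.

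Call $B\subseteq A$ *$\alpha$-full* if for all $\gamma<\alpha$, all $\bar b$ in $B$ and all $\bar c$ in $A$, there is $\bar d$ in $B$ with $\bar b\bar c\equiv_\gamma\bar b\bar d$ in $\mathcal A$. The next lemma is a form of [GHK, Proposition 2.16].

**Lemma 2.1.** *If $\mathcal A$ has ELL-rank at most $\alpha$ and $B$ is $\alpha$-full, then $\mathcal A{\restriction}B\cong\mathcal A$.*

*Proof.* Consider the finite maps $\bar b\mapsto\bar a$, with $\bar b$ in $B$, that extend to an automorphism $g$ of $\mathcal A$. We show that they form a back-and-forth system. Any element of $B$ can be added to the domain, using $g$.

To add $c\in A$ to the range, let $c'=g^{-1}(c)$. Choose $\gamma<\alpha$ and $\bar e$ witnessing the rank condition for $\bar bc'$. By fullness there are $d,\bar e'$ in $B$ with $\bar bc'\bar e\equiv_\gamma\bar bd\bar e'$. Then $\bar bd$ is automorphic to $\bar bc'$, and hence to $\bar ac$. ∎

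### Conditions

Until the end of Section 4, fix a copy $T$ of $T_{\mathcal A}$. The tree order $\preceq$, the levels $|\sigma|$ and the labels are computable from $T$. Fix an isomorphism $T\cong T_{\mathcal A}$, so that each node $\sigma$ represents a tuple $(a^\sigma_i)_{i<|\sigma|}$. This isomorphism is used only in verifications. All the programs we construct are independent of $T$ and $\mathcal A$.

A *condition* is a pair $p=(\sigma,\bar\imath)$, where $\sigma\in T$ and $\bar\imath=(i_0,\dots,i_{k-1})$ is a tuple of distinct numbers below $|\sigma|$. Put
$$|p|=k,\qquad \bar a_p=(a^\sigma_{i_0},\dots,a^\sigma_{i_{k-1}}).$$
Conditions are coded by natural numbers. For $p=(\sigma,\bar\imath)$ and $q=(\tau,\bar\jmath)$, define:

- $p\sqsubseteq q$ if $\sigma\preceq\tau$ and $\bar\imath$ is an initial segment of $\bar\jmath$;
- $p\equiv_\xi q$ if $|p|=|q|$ and $\bar a_p\equiv_\xi\bar a_q$;
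- $p\trianglelefteq_\xi q$ if $|p|\le|q|$ and $\bar a_p\equiv_\xi\bar a_q{\restriction}|p|$.

Statements about computing $\equiv_\xi$ always refer to the relation on conditions.

**Lemma 2.2.**

1. *If $\bar a_p\bar c$ has no repetitions, there is $q\sqsupseteq p$ with $\bar a_q=\bar a_p\bar c$.*
2. *The relation $\trianglelefteq_\xi$ is a preorder containing $\sqsubseteq$ and $\equiv_\xi$.*
3. *If $\gamma<\xi$ and $u\trianglelefteq_\xi p$, there is $v\sqsupseteq u$ with $v\equiv_\gamma p$.*
4. *For finite $n$ and limit $\lambda$, the relation $\equiv_n$ is computable from $T^{(2n)}$, and $\equiv_{\lambda+n}$ is computable from $T^{(\lambda+2n+1)}$. These reductions are uniform.*

*Proof.* (1) Extend the node of $p$ to one whose tuple contains all entries of $\bar c$, and append their positions to $\bar\imath$.

(2) This follows because $\equiv_\xi$ is an equivalence relation preserved by passing to initial segments.

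(3) By the definition of $\equiv_\xi$, there is $\bar c$ with $\bar a_u\bar c\equiv_\gamma\bar a_p$. This tuple has no repetitions, since $\bar a_p$ has none. Apply (1).

(4) The relation $\equiv_0$ can be read from the labels. By (1), conditions $p,q$ of equal length satisfy $p\equiv_{\xi+1}q$ exactly when each $p'\sqsupseteq p$ is $\equiv_\xi$ to some $q'\sqsupseteq q$, and conversely. So a successor step costs two jumps. For limit $\lambda$, the earlier relations are uniformly computable from $T^{(\lambda)}$, so their intersection is computable from $T^{(\lambda+1)}$. Now use effective transfinite recursion. ∎

A set $D\subseteq T$ is *dense* if every node has an extension in $D$. For a path $f$ through $T$, let $B_f\subseteq A$ be the set of elements occurring in the tuples represented along $f$.

**Lemma 2.3.** *Suppose $Z$ computes $T$ and uniformly computes $\equiv_\gamma$ for $\gamma<\alpha$. There is a uniformly $Z$-computable sequence of dense sets such that $B_f$ is $\alpha$-full whenever $f$ meets all of them.*

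*Proof.* Take $\gamma<\alpha$ and conditions $r\sqsubseteq r'$, with $r=(\nu,\bar\imath)$. Let $D_{\gamma,r,r'}$ consist of the nodes $\sigma$ such that either

- $\sigma$ is incomparable with $\nu$, or
- some condition $(\sigma,\bar\jmath)\sqsupseteq r$ satisfies $(\sigma,\bar\jmath)\equiv_\gamma r'$.

There are only finitely many $\bar\jmath$ to check, so $Z$ decides membership. If $\sigma\succeq\nu$, then $(\sigma,\bar\imath)$ has the same tuple as $r$. By Lemma 2.2(1), it extends to a condition with the same tuple as $r'$. Hence the set is dense.

Suppose $f$ meets all these sets. Let $\gamma<\alpha$, let $\bar b$ be in $B_f$, and let $\bar c$ be in $A$. We may assume that $\bar b\bar c$ has no repetitions. Choose $r$ with its node on $f$ and $\bar a_r=\bar b$, and choose $r'\sqsupseteq r$ with $\bar a_{r'}=\bar b\bar c$. A node of $f$ in $D_{\gamma,r,r'}$ must satisfy the second alternative. This gives $\bar d$ in $B_f$ with $\bar b\bar d\equiv_\gamma\bar b\bar c$. ∎

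## 3. The descent theorem

A *strategy* is a total function $S$ from nonempty finite sequences of conditions to conditions.

- $S$ is a *$\xi$-strategy* if $S(p_0,\dots,p_n)\equiv_\xi p_n$ for all inputs.
- $S$ is *monotone* if $S(p_0,\dots,p_n)\sqsupseteq p_n$ and $|S(p_0,\dots,p_n)|=|p_n|$ for all inputs.

A monotone strategy is a $\xi$-strategy for every $\xi$. The *trivial move* on input $(p_0,\dots,p_n)$ is $p_n$. It satisfies both requirements.

A *run* of $S$ is an infinite sequence $(p_n)$ of conditions with
$$S(p_0,\dots,p_n)\sqsubseteq p_{n+1}\quad\text{for all }n.$$
A *partial run* is a nonempty finite sequence satisfying this wherever it applies. In particular, every one-term sequence is a partial run.

We say that $R$ *simulates* $S$ if every run of $R$ has a subsequence, with the same first term, that is a run of $S$. Simulation is transitive. Finally, $S=\lim_nS_n$ means that on each input, $S_n$ agrees with $S$ for all large $n$.

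### Simulating a limit of strategies

**Lemma 3.1.** *Let $(S_n)$ be a sequence of $\zeta$-strategies, and let $(\gamma_n)$ be a sequence of ordinals below $\zeta$. There is a strategy $R$ with the following properties.*

1. *For all inputs, $R(p_0,\dots,p_n)\equiv_{\gamma_n}p_n$. This value is uniformly computable from $T$, the strategies $S_0,\dots,S_n$, and the relations $\equiv_{\gamma_0},\dots,\equiv_{\gamma_n}$.*
2. *If $S=\lim_nS_n$ exists, then $R$ simulates $S$.*

*Proof.* We define $R(p_0,\dots,p_n)$ by recursion on $n$. If the input is not a partial run of $R$, make the trivial move.

Along a partial run we also define *stacks* $K_n$. Each is an increasing sequence of numbers at most $n$, beginning with $0$. For $K=(k_0,\dots,k_j)$, write $p_K=(p_{k_0},\dots,p_{k_j})$. Put
$$K_0^+=(0),\qquad K_n^+=K_{n-1}{}^\frown(n)\quad(n>0).$$
Let $K_n$ be the longest initial segment $K$ of $K_n^+$ such that $p_K$ is a partial run of $S_n$. Put $u_n=S_n(p_{K_n})$. Define $R(p_0,\dots,p_n)$ to be the least $v$ such that
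$$v\sqsupseteq u_n\quad\text{and}\quad v\equiv_{\gamma_n}p_n.$$

To see that $v$ exists, we maintain the invariant that $p_{K_n^+}$ is a $\trianglelefteq_\zeta$-chain. This is trivial for $n=0$. Assume it for $n$, and let $k$ be the last entry of $K_n$. Then
$$u_n\equiv_\zeta p_k\trianglelefteq_\zeta p_n,$$
so $v$ exists by Lemma 2.2(3). If the partial run continues with $p_{n+1}\sqsupseteq v$, then $p_k\equiv_\zeta u_n\sqsubseteq p_{n+1}$. This gives the invariant for $n+1$, and proves (1).

For (2), fix a run $(p_n)$ of $R$. Call a nonempty sequence $K$ *permanent* if it is an initial segment of $K_n$ for all large $n$. In that case $p_K$ is a partial run of $S_n$ for all large $n$, and hence of $S$. The sequence $(0)$ is permanent. So it suffices to show that every permanent $K$ has a permanent extension by one entry.

Choose $N$ such that, for all $n\ge N$, the sequence $K$ is an initial segment of $K_n$ and $S_n(p_K)=S(p_K)$.

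Suppose first that $K_n=K$ for some $n\ge N$. Then $S(p_K)=u_n\sqsubseteq p_{n+1}$. Put $K'=K^\frown(n+1)=K_{n+1}^+$. By the choice of $N$, the sequence $p_{K'}$ is a partial run of $S_m$ for every $m\ge N$. By induction, $K'$ is an initial segment of $K_m$ for all $m>n$.

Otherwise, $K_n$ properly extends $K$ for all $n\ge N$. Since $K_{n+1}$ is an initial segment of $K_n{}^\frown(n+1)$, the entry following $K$ is the same for all $n\ge N$. Again $K$ has a permanent extension. ∎

### Descents

Fix an oracle $Y\ge_TT$, and let $\Phi_e$ be the $e$th Turing functional. For $\gamma<\xi$, a *descent from $\xi$ to $\gamma$* is a total computable function $F$ such that, for every $e$:

- **(D1)** $\Phi_{F(e)}^{Y^{(\gamma)}}$ is a $\gamma$-strategy.
- **(D2)** If $\Phi_e^{Y^{(\xi)}}$ is a $\xi$-strategy, then $\Phi_{F(e)}^{Y^{(\gamma)}}$ simulates it.

Condition (D1) is required even when $\Phi_e^{Y^{(\xi)}}$ is partial. This is what makes the use of the recursion theorem in the next proof sound.

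**Lemma 3.2.** *Let $\gamma_0<\gamma_1<\cdots$ be a computable sequence with supremum $\lambda$. Suppose we have, uniformly in $n$, a descent $F_n$ from $\gamma_{n+1}$ to $\gamma_n$. Let $(S_t)$ be a uniformly $Y^{(\lambda)}$-computable sequence of $\lambda$-strategies.*

*From indices for these data we can compute an index for a $Y^{(\gamma_0)}$-computable $\gamma_0$-strategy, which simulates $\lim_tS_t$ if that limit exists.*

*Proof.* **Step 1: slowing the approximation.** For an input $\vec p$, consider the largest $t\le n$ such that the computation of $S_t(\vec p)$ halts within $n$ steps and consults no column of $Y^{(\lambda)}$ above $\gamma_n$. Put $S'_n(\vec p)=S_t(\vec p)$. If there is no such $t$, let $S_n'$ make the trivial move.

Each $S'_n$ is a $\lambda$-strategy, uniformly computable from $Y^{(\gamma_n)}$. For fixed $\vec p$, each $t$ qualifies for all large $n$, so the chosen $t$ tends to infinity. Hence $\lim_n S'_n=\lim_tS_t$ whenever the latter exists.

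Apply Lemma 3.1 to $(S'_n)$ and $(\gamma_n)$, with $\zeta=\lambda$. We get a strategy $R$ such that $R(p_0,\dots,p_n)\equiv_{\gamma_n}p_n$, and this value is uniformly computable from $Y^{(\gamma_n)}$. Moreover, $R$ simulates $\lim_tS_t$ if the limit exists. It remains to simulate $R$.

**Step 2: a tower of strategies.** For each finite sequence $\vec q$ of conditions, of length $n\ge0$, we define a program $w(\vec q)$ to be run with oracle $Y^{(\gamma_n)}$. Write
$$W_{\vec q}=\Phi^{Y^{(\gamma_n)}}_{w(\vec q)},\qquad V_{\vec q,p}=\Phi^{Y^{(\gamma_n)}}_{F_n(w(\vec q{}^\frown p))}.$$
By the recursion theorem and the $s$-$m$-$n$ theorem, there is a total computable $w$, with an index computable from the data, such that
$$
\begin{aligned}
W_{\vec q}(p_0)&=R(\vec q{}^\frown p_0),\\
W_{\vec q}(p_0,p_1,\dots,p_m)&=V_{\vec q,p_0}(p_1,\dots,p_m)\qquad(m\ge1).
\end{aligned}
$$

By (D1), each $V_{\vec q,p}$ is a $\gamma_n$-strategy, whatever the program $w(\vec q{}^\frown p)$ does. Also $R(\vec q{}^\frown p_0)\equiv_{\gamma_n}p_0$. Therefore every $W_{\vec q}$ is a $\gamma_{|\vec q|}$-strategy. In particular, $W_{\vec q{}^\frown p}$ is a $\gamma_{n+1}$-strategy, so (D2) shows that $V_{\vec q,p}$ simulates $W_{\vec q{}^\frown p}$.

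**Step 3: $W_\varnothing$ simulates $R$.** Let $\pi_0$ be a run of $W_\varnothing$. Suppose inductively that $\pi_n$ is a subsequence of $\pi_0$ and a run of $W_{(q_0,\dots,q_{n-1})}$. Let $q_n$ be its first term.

Deleting this term leaves a run of $V_{(q_0,\dots,q_{n-1}),q_n}$ whose first term extends $R(q_0,\dots,q_n)$. By Step 2, that run has a subsequence $\pi_{n+1}$, with the same first term, which is a run of $W_{(q_0,\dots,q_n)}$.

Thus $q_{n+1}$ occurs later than $q_n$ in $\pi_0$, and $q_{n+1}\sqsupseteq R(q_0,\dots,q_n)$. So $(q_n)$ is a run of $R$, and it is a subsequence of $\pi_0$ with the same first term. The required strategy is $W_\varnothing$. ∎

Lemma 3.2 never decides $\equiv_\lambda$. This is why Theorem 1.1(a) reaches rank $\beta\cdot\omega+1$ rather than only $\beta\cdot\omega$.

For a computable ordinal $\eta$, call $Y\ge_TT$ *$\eta$-adequate* if:

- $\equiv_\xi$ and $\equiv_{\xi+1}$ are computable from $Y^{(\xi)}$, uniformly in $\xi<\eta$; and
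- in case $\eta$ is zero or a successor, $\equiv_\eta$ is computable from $Y^{(\eta)}$.

**Lemma 3.3.** *Suppose $Y$ is $\eta$-adequate. There are descents $F_{\gamma,\xi}$ from $\xi$ to $\gamma$, uniformly for all $\gamma<\xi\le\eta$ such that $\xi<\eta$ or $\xi$ is a successor.*

*Proof.* We use effective transfinite recursion on $\xi$.

*Successor case: $\xi=\zeta+1$.* Given $e$, the limit lemma provides a total $Y^{(\zeta)}$-computable function $g$ such that
$$\lim_tg(\vec p,t)=\Phi_e^{Y^{(\zeta+1)}}(\vec p)$$
whenever the right side is defined. Put $S_t(\vec p)=g(\vec p,t)$ if this is a condition that is $\equiv_{\zeta+1}$ to the last entry of $\vec p$. Otherwise make the trivial move.

For every $e$, the $S_t$ are $(\zeta+1)$-strategies. By adequacy they are uniformly $Y^{(\zeta)}$-computable. If $\Phi_e^{Y^{(\zeta+1)}}$ is a $(\zeta+1)$-strategy, it is their limit. Lemma 3.1, with every $\gamma_n$ equal to $\zeta$, gives a $Y^{(\zeta)}$-computable $\zeta$-strategy. Let $F_{\zeta,\zeta+1}(e)$ be its index. Then (D1) and (D2) hold.

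For $\gamma<\zeta$, put $F_{\gamma,\zeta+1}=F_{\gamma,\zeta}\circ F_{\zeta,\zeta+1}$. This is a descent because simulation is transitive.

*Limit case: $\xi=\lambda<\eta$.* Given $e$, put $S_t(\vec p)=\Phi_e^{Y^{(\lambda)}}(\vec p)$ if this computation halts within $t$ steps and returns a condition that is $\equiv_\lambda$ to the last entry of $\vec p$. Otherwise make the trivial move.

For every $e$, the $S_t$ are $\lambda$-strategies. By adequacy they are uniformly $Y^{(\lambda)}$-computable. If $\Phi_e^{Y^{(\lambda)}}$ is a $\lambda$-strategy, it is their limit. Effectively choose $\gamma=\gamma_0<\gamma_1<\cdots$ with supremum $\lambda$. Apply Lemma 3.2 with the descents $F_{\gamma_n,\gamma_{n+1}}$, and let $F_{\gamma,\lambda}(e)$ be the resulting index. Again (D1) and (D2) hold. ∎

**Theorem 3.4 (descent theorem).** *Let $Y$ be $\eta$-adequate, and let $(D_n)$ be a uniformly $Y^{(\eta+1)}$-computable sequence of dense subsets of $T$. Then $Y$ computes a copy of $\mathcal A{\restriction}B_f$ for some path $f$ meeting every $D_n$. The program depends only on the indices witnessing the hypotheses.*

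*Proof.* If $p_n=(\sigma,\bar\imath)$, put $S(p_0,\dots,p_n)=(\tau,\bar\imath)$, where $\tau$ is the extension of $\sigma$ in $D_n$ with least code. This defines a monotone $Y^{(\eta+1)}$-computable strategy.

By the limit lemma, $S=\lim_tS_t$ for a uniformly $Y^{(\eta)}$-computable sequence $(S_t)$. The oracle $T$ can check whether a move meets the monotonicity requirement. Replacing offending values by trivial moves, we may assume that each $S_t$ is monotone.

We claim that some $Y$-computable $0$-strategy $R$ simulates $S$.

- If $\eta$ is a limit, apply Lemma 3.2 with $\lambda=\eta$ and $\gamma_0=0$, using the descents of Lemma 3.3.
- Otherwise, apply Lemma 3.1 with $\zeta=\eta+1$ and every $\gamma_n$ equal to $\eta$. This gives a $Y^{(\eta)}$-computable $\eta$-strategy simulating $S$. If $\eta>0$, apply $F_{0,\eta}$ to its index.

Now build a $Y$-computable run of $R$. Let $p_0$ consist of the root and the empty tuple. If $R(p_0,\dots,p_n)=(\sigma,\bar\imath)$, let $p_{n+1}=(\sigma',\bar\jmath)$, where $\sigma'$ is the first child of $\sigma$, and $\bar\jmath$ is $\bar\imath$ followed by all the remaining numbers below $|\sigma'|$.

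Then $|p_n|<|p_{n+1}|$ and $p_n\trianglelefteq_0p_{n+1}$. So there is a $Y$-computable structure $\mathcal C$ on $\omega$ in which, for every $n$, the tuple $(0,\dots,|p_n|-1)$ has the atomic type of $\bar a_{p_n}$.

Some subsequence $(q_n)$ of $(p_n)$ is a run of $S$. Since $S$ is monotone,
$$q_n\sqsubseteq S(q_0,\dots,q_n)\sqsubseteq q_{n+1}.$$
The nodes of the $q_n$ therefore determine a path $f$ meeting every $D_n$. Each $q_n$ lists all positions of its node, so the union of the tuples $\bar a_{q_n}$ is a bijection $\omega\to B_f$. By the definition of $\mathcal C$, this bijection is an isomorphism from $\mathcal C$ to $\mathcal A{\restriction}B_f$. ∎

## 4. The upper bound

**Proof of Theorem 1.1(a).** Write $\beta=\kappa+m$, with $\kappa$ a limit and $m$ finite. Put
$$\eta=\kappa\cdot\omega=\beta\cdot\omega,\qquad Y=T^{(\kappa)}.$$

We check that $Y$ is $\eta$-adequate. Any $\xi<\eta$ has the form $\kappa\cdot k+\zeta$, with $k$ finite and $\zeta<\kappa$. Since $\kappa$ is a limit, for every finite $j$ we have
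$$\xi+j<\kappa\cdot(k+1)\le\kappa+\xi.$$
By Lemma 2.2(4), both $\equiv_\xi$ and $\equiv_{\xi+1}$ are uniformly computable from $T^{(\xi+j)}$, for a finite $j$ computable from $\xi$. So they are uniformly computable from $T^{(\kappa+\xi)}\equiv_TY^{(\xi)}$. Since $\eta$ is a limit, this proves adequacy.

By Lemma 2.2(4) again, $Y^{(\eta+1)}$ uniformly computes $\equiv_\gamma$ for all $\gamma\le\eta$. Apply Theorem 3.4 to the dense sets of Lemma 2.3, with $\alpha=\eta+1$. We obtain a $Y$-computable copy of $\mathcal A{\restriction}B$ for some $(\eta+1)$-full set $B$. If $\mathcal A$ has ELL-rank at most $\eta+1$, this is a copy of $\mathcal A$ by Lemma 2.1.

All the indices used are independent of $T$, and $T^{(\beta)}$ uniformly computes $Y$. So we have an effective $\Delta^0_\beta$ operator. Replacing the oracle $T$ by $T\oplus X$, and "computable" by "$X$-computable", gives the relativization. ∎

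**Remark 4.1 (finite ranks).** The same argument reproves the finite case of Theorem A. For $n\ge2$, take $Y=T^{(n-1)}$ and $\eta=n-2$. Adequacy follows from the inequalities $2k+2\le n-1+k$ for $k<\eta$, and $2\eta\le n-1+\eta$. The oracle $Y^{(\eta+1)}=T^{(2n-2)}$ computes $\equiv_\gamma$ for all $\gamma<n$, as Lemma 2.3 requires. For $n=1$, the tree itself computes a path meeting the dense sets.

**Remark 4.2 (totality).** The operator in Theorem 1.1(a) can be made total on all inputs. In the proof of Theorem 3.4, take $\gamma_0=1$ and finish with the descent $F_{0,1}$. The resulting program uses only time-bounded computations from $Y$, together with tests and searches that are arithmetic in $T$. On an arbitrary input, $T^{(\kappa)}$ can detect that such a search will fail, and can then complete the output arbitrarily.

## 5. The lower bound

We use the case $n=0$ of Theorem B, and the following standard instance of the Ash–Knight theorem on pairs of structures. See [AK90] and [AK00, Chapters 15 and 18]. The same pair is used for jump inversion in [FRT].

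**Fact 5.1.** *Let $\kappa$ be an $X$-computable limit ordinal, and let $P\le_TX^{(\kappa+1)}$. There is a uniformly $X$-computable sequence of linear orders $C_n$, with domain $\omega$, such that $C_n\cong\omega^\kappa\cdot2$ if $n\in P$, and $C_n\cong\omega^\kappa$ otherwise.*

Fix $X$ and an infinite $X$-computable ordinal $\beta$. In this section put $\kappa=\beta\cdot\omega$. Then $\kappa$ is a limit and $\beta+\kappa=\kappa$. Call a linear order *long* if it has type $\omega^\kappa\cdot2$, and *short* if it has type $\omega^\kappa$.

**Lemma 5.2.** *There is an $X$-computable $\Sigma_{\kappa+1}$ sentence true in long orders and false in short ones. Every element of a long or short order is definable by a $\Sigma_{\kappa+2}$ formula.*

*Proof.* Let $\Lambda_0(x)$ be $x=x$. Let $\Lambda_{\gamma+1}(x)$ be
$$\forall y<x\ \exists z\,(y<z<x\wedge\Lambda_\gamma(z)),$$
and take conjunctions at limits. For $\gamma\le\kappa$, the formula $\Lambda_\gamma$ is $X$-computable $\Pi_{2\cdot\gamma}$. In an ordinal it defines the elements of the form $\omega^\gamma\cdot\mu$. Since $2\cdot\kappa=\kappa$, the sentence $\exists x\exists y\,(y<x\wedge\Lambda_\kappa(x))$ proves the first assertion.

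Any element has the form $\omega^{\gamma_1}+\dots+\omega^{\gamma_m}$, with $\kappa\ge\gamma_1\ge\dots\ge\gamma_m$ and $m\geq 0$. It is the last term of the unique sequence $x_0,\dots,x_m$ in which $x_0$ is least and each later $x_i$ is the least element above $x_{i-1}$ satisfying $\Lambda_{\gamma_i}$. These conditions are $\Pi_{\kappa+1}$. Quantifying existentially over the sequence gives a $\Sigma_{\kappa+2}$ definition. ∎

Put $Z=X^{(\kappa+1)}$. By Theorem B, there is a structure $\mathcal B$ of Scott rank at most $2$ such that $T_{\mathcal B}$ has a $Z$-computable copy but $\mathcal B$ does not.

A *literal* is a relation symbol of $\mathcal B$ or its negation. Define a structure $\mathcal A$ as follows. Its domain consists of $B$, marked by a unary predicate $U$, together with disjoint *fibres* $L_{\ell,\bar b}$. There is one fibre for each literal $\ell$ and each tuple $\bar b$ from $B$ of the appropriate arity. A relation $E_\ell(\bar b,x)$ holds exactly when $x\in L_{\ell,\bar b}$. A relation $<$, which holds only within fibres, makes $L_{\ell,\bar b}$ a long order if $\mathcal B\models\ell(\bar b)$, and a short order otherwise.

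The language of $\mathcal A$ consists of $U$, $<$ and the finitely many $E_\ell$.

**Lemma 5.3.** *$\mathcal A$ has no $X^{(\beta)}$-computable copy.*

*Proof.* In such a copy, Lemma 5.2 shows that the relation "$L_{\ell,\bar b}$ is long" is c.e. in
$$(X^{(\beta)})^{(\kappa+1)}\equiv_TX^{(\beta+\kappa+1)}\equiv_T Z.$$
So each relation of $\mathcal B$, and its complement, is $Z$-c.e. on $U$. This gives a $Z$-computable copy of $\mathcal B$, a contradiction. ∎

**Lemma 5.4.** *$\mathcal A$ has Scott rank at most $\kappa+2$.*

*Proof.* A literal holds of $\bar b$ exactly when the fibre over $\bar b$ for the opposite literal is not long. This is a $\Pi_{\kappa+1}$ condition in $\mathcal A$. Hence every $\Sigma_2$ formula about $\mathcal B$ translates into a $\Sigma_{\kappa+2}$ formula about $\mathcal A$. In particular, all orbits of $\mathcal B$ are $\Sigma_{\kappa+2}$-definable in $\mathcal A$.

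Given $\bar a$ in $\mathcal A$, let $\bar b$ list the elements of $B$ that occur in $\bar a$ or in the index of a fibre meeting $\bar a$. Let $\varphi(\bar x)$ say that there is $\bar y$ in the $\mathcal B$-orbit of $\bar b$ such that:

- if $a_i=b_j$, then $x_i=y_j$;
- if $a_i$ is at position $\mu$ in the $\ell$-fibre over $(b_{j_1},\dots,b_{j_k})$, then $x_i$ is at position $\mu$ in the $\ell$-fibre over $(y_{j_1},\dots,y_{j_k})$.

By Lemma 5.2, $\varphi$ is $\Sigma_{\kappa+2}$, and it holds of $\bar a$. Every automorphism of $\mathcal B$ extends to an automorphism of $\mathcal A$ that preserves positions in fibres. So every tuple satisfying $\varphi$ is automorphic to $\bar a$. ∎

The next argument follows [HTM, Lemma 6.3] and [GHK, Lemma 4.4].

**Lemma 5.5.** *$T_{\mathcal A}$ has an $X$-computable copy.*

*Proof.* Every node of $T_{\mathcal B}$ has infinitely many children. We may therefore assume that its $Z$-computable copy has underlying tree $\omega^{<\omega}$, with $Z$-computable labels. Fix an isomorphism from this copy to $T_{\mathcal B}$. For a nonroot node $\sigma$, let $b_\sigma$ be the last entry of the tuple it represents. The map $\sigma\mapsto b_\sigma$ is injective on every chain.

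Let $\ell$ be a literal, and let $\bar\sigma$ be a tuple of pairwise comparable nonroot nodes, of the appropriate arity. Using the label on the longest of these nodes, $Z$ decides whether $\mathcal B\models\ell(b_{\bar\sigma})$. By Fact 5.1, there are uniformly $X$-computable orders $C_{\ell,\bar\sigma}\cong L_{\ell,b_{\bar\sigma}}$ with domain $\omega$.

We introduce two kinds of *names* for elements of $\mathcal A$.

- A nonroot node $\sigma$ names $b_\sigma$.
- A triple $(\ell,\bar\sigma,r)$, with $r\in\omega$, names the image of $r$ under the unique isomorphism $C_{\ell,\bar\sigma}\to L_{\ell,b_{\bar\sigma}}$.

A finite sequence of names is *coherent* if the names are distinct and all nodes occurring in them are pairwise comparable. Coherence is decidable.

By injectivity on chains, a coherent sequence names distinct elements. Their atomic type is $X$-computable from the names, as follows. The predicate $U$ holds exactly of names of the first kind. The relation $E_\ell$ relates $\bar\sigma$ exactly to the names $(\ell,\bar\sigma,r)$. The order compares only names with the same $\ell$ and $\bar\sigma$, and it does so according to $C_{\ell,\bar\sigma}$.

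Given a coherent sequence, any element $a$ that it does not name has a name that can be appended coherently. To see this, take the longest node occurring in the sequence, or the root if there is none. Extend it to a node $\tau$ whose tuple contains $a$ if $a\in B$, and contains all entries of $\bar b$ if $a\in L_{\ell,\bar b}$. Then $a$ has a name using only initial segments of $\tau$.

Let $T$ be the tree of sequences $((N_0,e_0),\dots,(N_{k-1},e_{k-1}))$, where the sequence of names $N_i$ is coherent and $e_i\in\omega$. Label each node by the atomic type of the tuple it names. This labelled tree is $X$-computable.

Each child of a node adds one new element to the named tuple, and each new element is added by infinitely many children. So we can build an isomorphism $T\cong T_{\mathcal A}$ level by level. ∎

**Proof of Theorem 1.1(b), relative to $X$.** By Lemmas 5.3–5.5, $\mathcal A$ has Scott rank at most $\beta\cdot\omega+2$, its tree of tuples has an $X$-computable copy, and it has no $\Delta^0_\beta(X)$ copy. By part (a), its rank cannot be smaller. ∎

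## 6. Proof of Corollary 1.2

If $\beta\ge\rho(\alpha)$, then (2) follows from the relativized Theorem 1.1(a) when $\alpha$ is infinite, and from Remark 4.1 when $\alpha$ is finite. Since ELL-rank is at most Scott rank, (2) implies (1).

Suppose that (1) holds and $\beta<\rho(\alpha)$. Up to renaming, there are only countably many finite relational languages. Choose $X$ that computes a presentation of $\beta$ and makes one operator for each language effective. Then every structure of Scott rank at most $\alpha$ whose tree of tuples has an $X$-computable copy has a $\Delta^0_\beta(X)$ copy.

If $\beta$ is finite, then $\beta+1\le\alpha$, and this contradicts Theorem B with $n=\beta-1$. If $\beta$ is infinite, the definition of $\rho$ gives $\beta\cdot\omega+2\le\alpha$, and this contradicts Theorem 1.1(b) relative to $X$. Hence (1) implies (3). ∎
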